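\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\title[Self-similar profiles for ballistic annihilation]
{A short proof of the existence of self-similar profiles for ballistic annihilation}
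\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the spatially homogeneous Boltzmann equation in which a colliding
pair disappears with probability $\alpha$ and scatters elastically otherwise.
Bagland and Lods proved that, for hard spheres, it has a self-similar solution
when $\alpha$ is below a threshold $\alpha_1\leq 1/2$. We give a short proof of
their theorem. It works for every $\alpha\in(0,1/2)$, in every dimension
$d\geq2$, for all hard potentials with an integrable angular kernel, and it
yields a bounded profile. The profile is a limit of fixed points of an explicit
map. No Cauchy theory, Povzner inequality or Sobolev estimate is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Probabilistic ballistic annihilation is a basic model of a reacting gas.
Particles travel in straight lines, and an encounter destroys both partners with
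probability $\alpha\in(0,1)$ and is an elastic collision otherwise. The gas
therefore loses mass and energy, and the physics literature describes its decay
by a self-similar velocity distribution \cite{CDT,PTD,Tri}.

The existence of this distribution was established by Bagland and Lods
\cite{BL1} for $\alpha$ below an explicit threshold. For smaller $\alpha$, they
later proved its uniqueness \cite{BL2} and, with Alonso, its attractivity
\cite{ABL}. Both of these papers rely on the construction of \cite{BL1}, whose
constants are sharpened in \cite[Appendix B]{BL2}. We know of no other
construction. The purpose of this note is to give an elementary one.

\subsection{The kinetic equation}
Let $d\geq2$ and $\gamma\in(0,1]$, and let $b\geq0$ be a Borel function on
$[-1,1]$ with
\[
|\Sp^{d-2}|\int_0^\pi b(\cos\theta)\sin^{d-2}\theta\dd\theta=1 .
\]
Hard spheres correspond to $\gamma=1$ and constant $b$. The velocity
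distribution $f(t,v)$, $v\in\R^d$, obeys
\begin{equation}\label{BE}
\partial_tf=\BB(f,f):=(1-\alpha)\Q_+(f,f)-\Q_-(f,f),
\end{equation}
where
\begin{gather*}
\Q_+(f,f)(v)=\int_{\R^d\times\Sp^{d-1}}|v-v_*|^\gamma\,b(\cos\theta)\,
f(v')f(v'_*)\dd v_*\dd\sigma,\\
\Q_-(f,f)=f\,L(f),\qquad L(f)(v)=\int_{\R^d}|v-v_*|^\gamma f(v_*)\dd v_* .
\end{gather*}
Here $\theta$ is the angle between $v-v_*$ and $\sigma$, and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\]
The usual exchange of pre- and post-collisional velocities gives
\begin{equation}\label{weakQ}
\int\Q_+(f,f)\,\varphi=\frac12\iiint|v-v_*|^\gamma b(\cos\theta)f(v)f(v_*)
\big(\varphi(v')+\varphi(v'_*)\big)\dd\sigma\dd v\dd v_* .
\end{equation}
In particular, for $f\geq0$,
\begin{equation}\label{cons}
\int\Q_+(f,f)\,\varphi=\int\Q_-(f,f)\,\varphi\qquad
\text{if }\varphi=1\text{ or }\varphi=|v|^2 .
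\end{equation}

\subsection{Self-similar solutions}
Inserting $f(t,v)=\lambda(t)\psi_H(\beta(t)v)$ into \eqref{BE} leads to the
profile equation
\begin{equation}\label{profile}
\bA\,\psi_H+\bB\,\xi\cdot\nabla\psi_H=\BB(\psi_H,\psi_H),
\end{equation}
with real constants $\bA$ and $\bB$. It is understood in the weak sense:
\begin{equation}\label{weakprofile}
(\bA-d\bB)\int\psi_H\,\varphi-\bB\int\psi_H\;\xi\cdot\nabla\varphi
=\int\BB(\psi_H,\psi_H)\,\varphi\qquad\forall\varphi\in\mathcal C^1_c(\R^d).
\end{equation}
The profile is normalized by
\begin{equation}\label{norm}
\int\psi_H=1,\qquad\int|\xi|^2\psi_H=\frac d2 ,
\end{equation}
and the constants are then
\begin{equation}\label{AB}
\bA=\frac\alpha2\int\big(2|\xi|^2-d-2\big)\Q_-(\psi_H,\psi_H),\qquad
\bB=\frac\alpha{2d}\int\big(2|\xi|^2-d\big)\Q_-(\psi_H,\psi_H).
\end{equation}
With $\omega=(d+\gamma)\bB-\bA$, the scaling functions are
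$\lambda(t)=(1+\omega t)^{\bA/\omega}$ and
$\beta(t)=(1+\omega t)^{\bB/\omega}$.

The main theorem of \cite{BL1} (Theorem 1.9 there) states that, \emph{for
$\gamma=1$ and $0<\alpha<\alpha_1$, the problem \eqref{profile}, \eqref{norm},
\eqref{AB} has a nonnegative radial solution in $L^1_3(\R^d)\cap L^2(\R^d)$.}
The threshold satisfies $\alpha_1\leq1/2$ for every $d$ and $b$
\cite[Theorem 1.8 and Remark 4.1]{BL1}.

\subsection{Notations}
Integrals with no indicated domain are over $\R^d$. We write $L^1_k(\R^d)$ for
$L^1(\R^d,(1+|\xi|)^k\dd\xi)$ and $x_+$ for $\max\{x,0\}$. We denote by $\PP$
the set of radial probability densities on $\R^d$ with finite second moment.
For $f\in\PP$ we set
\[
m_k(f)=\int|\xi|^kf,\qquad\ba(f)=\int f\,L(f),\qquad
\bc(f)=\int|\xi|^2\big(L(f)-\ba(f)\big)f ,
\]
and we omit the argument $f$ when it is clear. Thus $\ba$ is the mean collision
frequency, and $\bc$ is the covariance of the energy and the collision frequency.

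\subsection{Strategy and main results}
In \cite{BL1} the profile is a steady state of a rescaled evolution equation,
whose drift is chosen to keep the energy constant. That drift involves the
moment of order $2+\gamma$, which is then controlled by Povzner inequalities.
One also has to construct the flow, prove its uniqueness, and propagate lower
bounds on moments, $L^p$ norms and weighted Sobolev norms.

We use no flow. Apart from textbook analysis, the only result we quote is the
following one.

\begin{theo}[Schauder--Tychonoff \cite{Ty}]\label{ST}
A continuous map from a nonempty compact convex subset of a Hausdorff locally
convex space into itself has a fixed point.
\end{theo}

The proof rests on three observations.
\begin{enumerate}
\item It is enough to solve \eqref{profile} with \emph{some} constants $\bA$ and
$\bB$, because \eqref{norm} and \eqref{AB} can be recovered at the end. The
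drift is therefore at our disposal. We give it the bounded strength
$\kappa(f)=(1-m_\gamma(f))_+$, so that it acts only when the gas is cold.
\item With a bounded drift, the energy removed by annihilation controls both
$m_2$ and $m_{2+\gamma}$. This takes the place of Povzner inequalities.
\item A radial density has small integrals along all straight lines. This gives
the pointwise bound below, which takes the place of the $L^p$ and Sobolev theory.
\end{enumerate}

\begin{theo}\label{gain}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on
$\varepsilon$, $d$, $\gamma$ and $b$, such that every $f\in\PP$ with $f\leq N$
satisfies
\[
\Q_+(f,f)\leq\varepsilon N\,L(f)+C_\varepsilon N^{1-\gamma/d}
\qquad\text{a.e. in }\R^d .
\]
\end{theo}

Section \ref{sec:loss} contains the estimates on $L(f)$, and Section
\ref{sec:gain} the proof of Theorem \ref{gain}. In Section \ref{sec:scheme} we
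apply Theorem \ref{ST} to one explicit Euler step of size $h$, followed by a
dilation. In Section \ref{sec:exist} we let $h\to0$ and obtain the main result.

\begin{theo}\label{main}
Let $d\geq2$, $\gamma\in(0,1]$ and $\alpha\in(0,1/2)$. There is a nonnegative
radial function $\psi_H\in L^1_{2+\gamma}(\R^d)\cap L^\infty(\R^d)$ satisfying
\eqref{profile}, \eqref{norm} and \eqref{AB}. Moreover $\bB\geq0$.
\end{theo}

\begin{rmq}
Since $L^1\cap L^\infty\subset L^2$ and $\alpha_1\leq1/2$, the case $\gamma=1$
contains the theorem of Bagland and Lods. For hard spheres in dimension $3$,
the thresholds in \cite{BL1} and \cite{BL2} are at most $1/4$ and $2/7$
respectively.
\end{rmq}

Several ingredients come from earlier work. Letting $h\to0$ in fixed points of
time-$h$ maps is the standard way to find steady states of a semigroup
\cite{EMR,GPV}. We replace the semigroup by an Euler step; for Euler schemes
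for the Boltzmann equation, see \cite{MW}. For inelastic hard spheres, Mischler
and Mouhot \cite{MM} also leave the energy free and balance a bounded drift
against collisional cooling. The use of isotropy to bound $L(f)$ from below is
found in \cite[Section 3]{BL1}. The comparison $\ba\leq2L(f)$, which produces
the number $1/2$, is taken from \cite[Section 4]{BL1}. Pointwise bounds on
$\Q_+$ go back to Carleman \cite{Car}, who treated radial densities, and to
Arkeryd \cite{Ark}. Formula \eqref{carleman} below is Carleman's representation
in polar coordinates, obtained by the change of variables of \cite{ADVW}.
Splitting the angular kernel into a good part and a part that is small in $L^1$
is a standard device \cite{AG,MV}.

\section{Estimates on the collision frequency}\label{sec:loss}

\begin{lem}\label{loss}
Let $f\in\PP$. Then
\begin{equation}\label{Lbounds}
\max\{|\xi|^\gamma,m_\gamma\}\leq L(f)(\xi)\leq|\xi|^\gamma+m_\gamma,
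\qquad\ba\leq2m_\gamma .
\end{equation}
If in addition $m_{2+\gamma}<\infty$, then
\begin{equation}\label{cbounds}
\bc\geq0\qquad\text{and}\qquad\bc\geq m_{2+\gamma}-2m_\gamma m_2 .
\end{equation}
\end{lem}

\begin{proof}
The upper bounds in \eqref{Lbounds} follow from
$|\xi-\xi_*|^\gamma\leq|\xi|^\gamma+|\xi_*|^\gamma$.

Let $\ell(r,s)$ be the mean of $|re-se_*|^\gamma$ over $e,e_*\in\Sp^{d-1}$. It
is also the mean of $v\mapsto|v|^\gamma$ over a sphere of radius $s$ whose
center has norm $r$. This continuous function is subharmonic, since its
distributional Laplacian is $\gamma(\gamma+d-2)|v|^{\gamma-2}\geq0$. Hence
$\ell$ is nondecreasing in $s$ and, by symmetry, in $r$. In particular
$\ell(r,s)\geq\max\{r^\gamma,s^\gamma\}$. As $f$ is radial,
\[
L(f)(\xi)=\int\ell(|\xi|,|\xi_*|)\,f(\xi_*)\dd\xi_* .
\]
This proves the lower bound in \eqref{Lbounds}, and shows that $L(f)$ is a
nondecreasing function of $|\xi|$. Therefore
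\[
2\bc=\iint\big(|\xi|^2-|\xi_*|^2\big)\big(L(f)(\xi)-L(f)(\xi_*)\big)
f(\xi)f(\xi_*)\dd\xi\dd\xi_*\geq0 .
\]
The last inequality in \eqref{cbounds} follows from
$L(f)-\ba\geq|\xi|^\gamma-2m_\gamma$.
\end{proof}

\section{$L^\infty$-estimate of the gain term}\label{sec:gain}

In this section $f\in\PP$ satisfies $f\leq N$. We fix a representative
$f(\xi)=F(|\xi|)$, with $F$ Borel and $0\leq F\leq N$ everywhere.

\begin{lem}\label{lines}
Let $K_d=2+2/|\Sp^{d-1}|$. For all $\xi\in\R^d$ and $n\in\Sp^{d-1}$,
\[
\int_\R f(\xi+sn)\dd s\leq K_d\,N^{1-1/d}.
\]
\end{lem}

\begin{proof}
After a translation in $s$ we may assume that $\xi\perp n$. For $s>0$ put
$r=|\xi+sn|=\sqrt{|\xi|^2+s^2}$. Then $s\dd s=r\dd r$ and
$s^{d-2}\leq r^{d-2}$, so that
\[
\int_0^\infty f(\xi+sn)\,s^{d-1}\dd s\leq\int_0^\infty F(r)\,r^{d-1}\dd r
=\frac1{|\Sp^{d-1}|}.
\]
For any $\delta>0$, treating $|s|\leq\delta$ and $|s|>\delta$ separately, we
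bound the integral over the line by $2\delta N+2\delta^{1-d}/|\Sp^{d-1}|$. Take
$\delta=N^{-1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gain}]
We first write $\Q_+(f,f)$ as an average of integrals along segments. Changing
$\sigma$ into $-\sigma$ exchanges $\xi'$ and $\xi'_*$. We may thus restrict the
integral defining $\Q_+(f,f)(\xi)$ to $\theta\in[0,\pi/2]$, provided we replace
$b(x)$ by $\overline b(x)=b(x)+b(-x)$. Write
\[
\xi-\xi_*=\rho\,e,\qquad\sigma=\cos\theta\;e+\sin\theta\;n,
\]
where $\rho>0$ and $(e,n)$ is an orthonormal pair. Then
\[
\dd\xi_*\dd\sigma=|\Sp^{d-2}|\,\rho^{d-1}\sin^{d-2}\theta
\dd\rho\dd\theta\dd e\,\nu_e(\mathrm dn),
\]
where $\nu_e$ is the uniform probability on the unit sphere of $e^\perp$.
Moreover
\[
\xi'_*=\xi-\rho\cos\tfrac\theta2\;e_\theta,\qquad
\xi'=\xi+\rho\sin\tfrac\theta2\;n_\theta,
\]
where $e_\theta=\cos\frac\theta2\,e+\sin\frac\theta2\,n$ and
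$n_\theta=-\sin\frac\theta2\,e+\cos\frac\theta2\,n$.

Up to a constant factor, $\mathrm de\,\nu_e(\mathrm dn)$ is the law of the first
two columns of a Haar distributed matrix in $O(d)$. By the right invariance of
Haar measure, it is preserved by $(e,n)\mapsto(e_\theta,n_\theta)$ for each
fixed $\theta$. So we may replace $(e_\theta,n_\theta)$ by $(e,n)$. Setting
$z=\rho\cos\frac\theta2\,e$ and $t=\tan\frac\theta2$, we obtain
\begin{equation}\label{carleman}
\Q_+(f,f)(\xi)=\int|z|^\gamma f(\xi-z)
\int_{\Sp^{d-1}\cap z^\perp}\left[\int_0^1w(t)\,f(\xi+t|z|n)\dd t\right]
\nu_{z/|z|}(\mathrm dn)\dd z,
\end{equation}
where
\[
w(t)\dd t=|\Sp^{d-2}|\;\frac{\overline b(\cos\theta)\sin^{d-2}\theta}
{\cos^{d+\gamma}(\theta/2)}\dd\theta,
\qquad\text{so that}\qquad\int_0^1w\leq2^{(d+\gamma)/2}.
\]

Choose $W>0$ such that $\int_0^1(w-W)_+\leq\varepsilon$. Since
$w\leq(w-W)_++W$, Lemma \ref{lines} shows that the bracket in \eqref{carleman}
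is at most
\[
\varepsilon N+W\min\Big\{N,\frac{K_dN^{1-1/d}}{|z|}\Big\}
\leq\varepsilon N+\frac{WK_d^\gamma\,N^{1-\gamma/d}}{|z|^\gamma}.
\]
Here we used $\min\{x,y\}\leq x^{1-\gamma}y^\gamma$. Integrating against
$|z|^\gamma f(\xi-z)\dd z$ gives the result with $C_\varepsilon=WK_d^\gamma$.
\end{proof}

\section{The discrete problem}\label{sec:scheme}

From now on $0<\alpha<1/2$ and $\eta=\frac12-\alpha$. Let $C_\eta$ be the
constant of Theorem \ref{gain} for $\varepsilon=\eta$. We fix $N$ so large that
\begin{equation}\label{N}
C_\eta N^{-\gamma/d}\leq\frac\eta2
\end{equation}
and that the uniform density on the unit ball is at most $N$. We also set
\[
E=2\Big(2+\frac2\alpha\Big)^{2/\gamma},\qquad
\Z=\{f\in\PP\;:\;f\leq N,\ m_2(f)\leq E\}.
\]
For $f\in\Z$ define
\[
\G(f)=\BB(f,f)+\alpha\,\ba(f)\,f,\qquad
\kappa(f)=\big(1-m_\gamma(f)\big)_+\in[0,1].
\]
By \eqref{cons} and \eqref{Lbounds}, $\int\G(f)=0$ and
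$\|\G(f)\|_{L^1}\leq2\ba\leq4E^{\gamma/2}$. If $m_{2+\gamma}<\infty$, then
\eqref{cons} also gives $\int|\xi|^2\G(f)=-\alpha\bc$.

\subsection{Compactness}
We equip $\Z$ with the weak topology of $L^2(\R^d)$.

\begin{lem}\label{compact}
The set $\Z$ is convex, compact and metrizable. Suppose that
$f_j\rightharpoonup f$ in $\Z$, and that $\varphi_j\to\varphi$ uniformly, where
$\varphi_j$ and $\varphi$ are bounded Borel functions. Then
\[
\kappa(f_j)\to\kappa(f),\qquad\int f_j\,\varphi_j\to\int f\varphi,\qquad
\int\G(f_j)\,\varphi_j\to\int\G(f)\,\varphi .
\]
\end{lem}

\begin{proof}
The set $\Z$ is convex, and $\|f\|_{L^2}^2\leq N$ on $\Z$, so it is metrizable
and relatively compact. A weak limit $f$ of elements $f_j$ of $\Z$ is radial and
satisfies $0\leq f\leq N$ and $m_2(f)\leq E$. It has mass one because
$\int_{|\xi|>r}f_j\leq E/r^2$. Hence $\Z$ is compact.

If $f_j\rightharpoonup f$, then $f_j\otimes f_j\rightharpoonup f\otimes f$ in
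$L^2(\R^{2d})$, as one sees by testing against products. Let $H$ be a Borel
function with $|H(\xi,\xi_*)|\leq C(1+|\xi|+|\xi_*|)$. The region
$|\xi|+|\xi_*|>r\geq1$ contributes at most $8CE/r$ to $\iint H\,f_j\otimes f_j$,
and likewise for $f$. Thus
\[
\iint H\,f_j\otimes f_j\longrightarrow\iint H\,f\otimes f .
\]
The quantities $m_\gamma(f)$, $\ba(f)$, $\int f\varphi$ and, by \eqref{weakQ},
$\int\Q_\pm(f,f)\varphi$ all have this form. Finally $\varphi$ may be replaced
by $\varphi_j$, since $f_j$ and $\G(f_j)$ are bounded in $L^1$.
\end{proof}

\subsection{An invariant set}
Let $0<h\leq\eta/(16E)$; note that $h<1/3$. Put $R=1/(2h)\geq1$ and
\[
D=\{\xi\;:\;|\xi|\leq R\},\qquad
\Z_h=\{f\in\Z\;:\;f=0\text{ outside }D\}.
\]
This is a closed convex subset of $\Z$, and it contains the uniform density on
the unit ball. Given $f\in\Z_h$, write $\kappa=\kappa(f)$ and define
\begin{equation}\label{scheme}
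g=f+h\,\G(f),\qquad\widetilde g(\xi)=e^{-dh\kappa}g(e^{-h\kappa}\xi),\qquad
\T_hf=\widetilde g\,\mathbf 1_D+\mu f,
\end{equation}
where $\mu=\int_{\R^d\setminus D}\widetilde g$. In words, we make one Euler
step, dilate the velocities by $e^{h\kappa}$, and put back the mass that has
left $D$.

\begin{prop}\label{invariant}
The map $\T_h$ sends $\Z_h$ into itself. Moreover $\mu\leq4Eh^2$ and
\begin{equation}\label{energy}
m_2(\T_hf)\leq m_2(\widetilde g)\leq
m_2(f)\exp\left(2h\kappa-h\alpha\,\frac{\bc(f)}{m_2(f)}\right).
\end{equation}
\end{prop}

\begin{proof}
\emph{Sign and mass.} By \eqref{Lbounds}, $L(f)\leq2R^\gamma\leq1/h$ on $D$.
Therefore
\begin{equation}\label{g}
g=\big(1-hL(f)+h\alpha\ba\big)f+h(1-\alpha)\Q_+(f,f)
\end{equation}
is nonnegative. It is radial and has mass one, and the same then holds for
$\widetilde g$ and $\T_hf$.

\smallskip
\emph{Energy.} We have $m_2(\widetilde g)=e^{2h\kappa}(m_2-h\alpha\bc)$, which
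gives the second inequality in \eqref{energy}. The first one holds because the
mass $\mu$ is moved from $\{|\xi|>R\}$ to $\{|\xi|\leq R\}$. We check that
$m_2(\widetilde g)\leq E$, recalling that $\bc\geq0$.
\begin{itemize}
\item If $\kappa=0$, then $m_2(\widetilde g)\leq m_2\leq E$.
\item If $m_2\leq E/2$, then $m_2(\widetilde g)\leq e^{2/3}E/2\leq E$.
\item Otherwise $m_\gamma<1$ and $m_2>E/2$. By \eqref{cbounds} and Jensen's
inequality, $\bc/m_2\geq m_2^{\gamma/2}-2\geq2/\alpha$. The exponent in
\eqref{energy} is then nonpositive, and $m_2(\widetilde g)\leq m_2\leq E$.
\end{itemize}
It follows that $m_2(\T_hf)\leq E$ and $\mu\leq E/R^2=4Eh^2$.

\smallskip
\emph{Upper bound.} On $D$ the coefficient of $f$ in \eqref{g} is nonnegative.
Theorem \ref{gain} and \eqref{N} thus give, on $D$,
\[
g\leq N\Big(1-h\big[(1-\eta)L(f)-\alpha\ba\big]+\frac{h\eta}2\Big).
\]
By \eqref{Lbounds},
\begin{equation}\label{half}
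(1-\eta)L(f)-\alpha\ba\geq(1-\eta-2\alpha)\,m_\gamma=\eta\,m_\gamma .
\end{equation}
If $\xi\in D$, then $e^{-h\kappa}\xi\in D$. Also
$d\kappa+\eta m_\gamma\geq\eta(\kappa+m_\gamma)\geq\eta$ by the choice of
$\kappa$. Hence
\begin{equation}\label{sup}
\widetilde g\leq N\exp\Big(-h\big(d\kappa+\eta m_\gamma\big)+\frac{h\eta}2\Big)
\leq Ne^{-h\eta/2}\leq N\Big(1-\frac{h\eta}4\Big)\qquad\text{on }D .
\end{equation}
Since $\mu\leq4Eh^2\leq h\eta/4$, we conclude that $\T_hf\leq N$.
\end{proof}

\subsection{Fixed points}
For a bounded Borel function $\varphi$, the definition \eqref{scheme} gives
\begin{equation}\label{dual}
\int\widetilde g\,\varphi
=\int\big(f+h\,\G(f)\big)(\xi)\;\varphi\big(e^{h\kappa(f)}\xi\big)\dd\xi .
\end{equation}

\begin{prop}\label{fixed}
The map $\T_h$ has a fixed point $f_h\in\Z_h$, and
\begin{equation}\label{moment}
m_{2+\gamma}(f_h)\leq\frac{2E}\alpha+2E^{1+\gamma/2}.
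\end{equation}
\end{prop}

\begin{proof}
Let $f_j\rightharpoonup f$ in $\Z_h$, and let $\widetilde g_j$, $\mu_j$ be
associated with $f_j$. By \eqref{dual} and Lemma \ref{compact},
$\int\widetilde g_j\varphi\to\int\widetilde g\varphi$ for every
$\varphi\in\mathcal C_c(\R^d)$. As $0\leq\widetilde g_j\leq N$ on $D$ by
\eqref{sup}, it follows that $\widetilde g_j\rightharpoonup\widetilde g$ in
$L^2(D)$. In particular $\mu_j=1-\int_D\widetilde g_j\to\mu$, and so
$\T_hf_j\rightharpoonup\T_hf$. Thus $\T_h$ is continuous, and Theorem \ref{ST}
provides a fixed point $f_h$.

At a fixed point the exponent in \eqref{energy} must be nonnegative. This means
that $\alpha\bc\leq2\kappa m_2\leq2E$. Now \eqref{moment} follows from
\eqref{cbounds} and $m_\gamma\leq E^{\gamma/2}$.
\end{proof}

\section{Existence of the profile}\label{sec:exist}

We can now prove Theorem \ref{main}. By Lemma \ref{compact}, along a sequence
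$h\to0$ we have $f_h\rightharpoonup\psi\in\Z$ and
$\kappa_h:=\kappa(f_h)\to\kappa:=\kappa(\psi)$. The bound \eqref{moment} passes
to the weak limit, so $\psi\in L^1_{2+\gamma}(\R^d)\cap L^\infty(\R^d)$.

\smallskip
\emph{The equation.} Let $\widetilde g_h$ and $\mu_h$ be associated with $f_h$.
Since $f_h=\T_hf_h$, we have
$\|\widetilde g_h-f_h\|_{L^1}\leq2\mu_h\leq8Eh^2$. For
$\varphi\in\mathcal C^1_c(\R^d)$, identity \eqref{dual} then yields
\[
\left|\int f_h(\xi)\,\frac{\varphi(e^{h\kappa_h}\xi)-\varphi(\xi)}h\dd\xi
+\int\G(f_h)(\xi)\,\varphi(e^{h\kappa_h}\xi)\dd\xi\right|
\leq8Eh\,\|\varphi\|_{L^\infty}.
\]
The difference quotient converges uniformly to $\kappa\,\xi\cdot\nabla\varphi$,
and $\varphi(e^{h\kappa_h}\cdot)$ converges uniformly to $\varphi$. By Lemma
\ref{compact},
\[
\kappa\int\psi\;\xi\cdot\nabla\varphi+\alpha\,\ba(\psi)\int\psi\,\varphi
+\int\BB(\psi,\psi)\,\varphi=0 .
\]
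This is \eqref{weakprofile} for $\psi$, with the constants
$d\kappa-\alpha\ba(\psi)$ and $\kappa$ in place of $\bA$ and $\bB$.

\smallskip
\emph{The normalization.} Let $\tau=\sqrt{2m_2(\psi)/d}$, which is positive
because $\psi$ is a probability density. Set $\psi_H(\xi)=\tau^d\psi(\tau\xi)$.
Then \eqref{norm} holds and
$\BB(\psi_H,\psi_H)(\xi)=\tau^{d-\gamma}\,\BB(\psi,\psi)(\tau\xi)$. Hence
$\psi_H$ solves \eqref{profile} with
\[
\bA=\tau^{-\gamma}\big(d\kappa-\alpha\ba(\psi)\big),\qquad
\bB=\tau^{-\gamma}\kappa\geq0 .
\]

\smallskip
\emph{The constants.} Since $\psi_H\in L^1_{2+\gamma}(\R^d)$, both
$\Q_\pm(\psi_H,\psi_H)$ belong to $L^1_2(\R^d)$ by \eqref{Lbounds} and
\eqref{cons}. Let $\chi\in\mathcal C^1_c(\R^d)$ be equal to $1$ near the origin.
Take $\varphi=\chi(\xi/r)$ and $\varphi=|\xi|^2\chi(\xi/r)$ in
\eqref{weakprofile}, and let $r\to\infty$. By dominated convergence and
\eqref{cons},
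\[
d\bB-\bA=\alpha\int\Q_-(\psi_H,\psi_H),\qquad
\frac d2\big((d+2)\bB-\bA\big)=\alpha\int|\xi|^2\Q_-(\psi_H,\psi_H).
\]
Solving this linear system gives \eqref{AB}. The proof of Theorem \ref{main} is
complete.\qed

\section{Conclusion and perspectives}

The profile has been constructed from two invariant bounds, one on the energy
and one on the supremum of the density. We close with the limits of the method.

\subsection{Larger annihilation probabilities}
The assumption $\alpha<1/2$ is needed only for \eqref{half}. There, the loss of
particles by collisions has to exceed the growth $\alpha\ba$ that keeps the mass
equal to one. Our argument does not decide whether a bounded profile exists for
$1/2\leq\alpha<1$.

\subsection{Uniqueness and dynamics}
The proof does not address uniqueness or long-time behavior, for which we refer
to \cite{BL2,ABL}. It does not recover the results of \cite{BL1} on the Cauchy
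problem, and its bounds are not uniform as $\alpha\to0$. It would be interesting
to know whether uniqueness holds in the whole range $0<\alpha<1/2$.

\end{document}
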